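# Covariate adjustment by design for pairwise comparisons and other nonlinear statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression adjustment has to be rebuilt for each nonlinear estimator, while the finite-sample guarantees of covariate-balancing designs are usually stated for linear estimators. We construct one randomization that performs the optimal linear adjustment for all smooth estimators at once, with potential outcomes and covariates held fixed. If $h$ is the largest leverage, the covariance of the assignment exceeds that of perfect balance by at most $O(h)$, which is the best possible order. Every function of the assignment also satisfies Efron–Stein and subgaussian moment inequalities. Their constant is polylogarithmic in $1/h$ and otherwise free of the sample size $N$ and the number $d$ of covariates. It follows that every estimator with bounded first and second differences attains the variance of its oracle adjustment when $d=o(N)$, and that this range is sharp. A jackknife variance estimator gives asymptotically conservative inference. For generalized pairwise comparisons, the unadjusted estimator attains the optimum that Chen and Li (2026) derived for fixed $d$.

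## 1. Introduction

Lin (2013) showed that a suitable regression adjustment cannot reduce the asymptotic precision of the difference in means under randomization. Chen and Li (2026) extended this guarantee to generalized pairwise comparisons. They also showed that natural regressions can lose precision, because the correct coefficient depends on the comparison rule and the allocation. Lou et al. (2026) and Zhang et al. (2026) give superpopulation counterparts. These results fix the number of covariates and treat one family of estimators. Theory for many covariates, such as that of Lei and Ding (2021), has concentrated on the average treatment effect.

An alternative is to balance the covariates when treatment is assigned (Morgan and Rubin, 2012). Nonlinear estimators have been studied under rerandomization (Wang and Li, 2024) and fine stratification (Bai et al., 2023), again in fixed dimension. The theory of Wang and Li (2022) gives rerandomization its full precision gain for $d=o(\log N)$. The Gram–Schmidt Walk has finite-sample guarantees in any dimension, but they concern linear functions of the assignment (Harshaw et al., 2024; Cytrynbaum, 2026). Guo et al. (2026) obtain subgaussian vector balancing from an Ising model. A spectral gap for such a model controls nonlinear functions, so this line of work, which includes Anari et al. (2024), is the closest to our main theorem.

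Two obstacles separate these results from a general guarantee. First, the covariance of a design does not control nonlinear statistics. A design can have the covariance of coin tossing and still inflate the variance of a pairwise comparison by a factor of order $N$. Second, penalizing imbalance can create long-range dependence. Section 3.4 shows that this happens for the Ising law at the optimal scale of imbalance. We therefore ask: *can one design balance many covariates as well as any design can, and still concentrate every statistic almost as independent coins do?*

We answer this question affirmatively. The design tosses coins, regresses the tosses on the covariates, and tosses a small random fraction again with a corrective bias. Later rounds correct the noise of the preceding round. Theorem 1 gives its balance and concentration properties, Theorem 2 turns them into a finite-sample oracle inequality, and Theorem 3 provides inference.

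Some ingredients are borrowed. Assignment probabilities that respond to imbalance appear in Atkinson (1982) and Alweiss et al. (2021), and local repair of a random allocation appears in Krieger et al. (2019). Our proof propagates gradients through the rounds, in the spirit of Bakry and Émery (1985).

## 2. Nonlinear statistics: A finite-population perspective

### 2.1 Set-up and benchmark

Let $A\in\{0,1\}^N$ be the assignment. Potential outcomes and covariates are fixed, so an estimator is a function $f(A)$. Fix a treatment probability $p\in(0,1)$, and put $q=1-p$ and $\eta=\min(p,q)$. The symbols $C$ and $c$ denote positive constants depending only on $p$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the $L^r$ norm. Let $\partial_jf(z)$ be the change in $f$ when $z_j$ moves from $0$ to $1$, and let $\nabla f=(\partial_jf)_{j\le N}$. Expectation under independent Bernoulli$(p)$ assignment is $\mathbb E_{\rm B}$.

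Let $\Pi$ be the orthogonal projection onto the column space of an $N\times d$ covariate matrix $X$ of rank $d$, and let $Q=I-\Pi$. Put $a=\mathbb E_{\rm B}\nabla f$. Under coin tossing, the best linear approximation to $f$ is $\mathbb E_{\rm B}f+a^\top(A-p\mathbf 1)$. Hence an adjusted estimator $f(A)-\beta^\top X^\top(A-p\mathbf 1)$ has variance at least
$$\sigma^2(f)=pq\,|Qa|^2,$$
even if an oracle chooses $\beta$. This is our benchmark.

### 2.2 Generalized pairwise comparisons

For a comparison function $w$, let $W_{ij}=w\{Y_i(1),Y_j(0)\}$. The estimand $\lambda$ is the average of $W_{ij}$ over $i\ne j$. With $N_1$ and $N_0$ the arm sizes, consider
$$\widehat\lambda=\frac1{N_1N_0}\sum_{i\ne j}A_i(1-A_j)W_{ij},\qquad \widetilde\lambda=\frac{N_1N_0}{N(N-1)pq}\,\widehat\lambda .$$
Let $\overline W_{i\cdot}$ and $\overline W_{\cdot i}$ be the averages of $W_{ij}$ and $W_{ji}$ over $j\neq i$. For $\widetilde\lambda$ we have $a_i=(\overline W_{i\cdot}/p-\overline W_{\cdot i}/q)/N$.

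Put $V^*=N\sigma^2(\widetilde\lambda)$. When $X$ contains an intercept, $V^*$ is the optimal leading variance in Theorem 1 of Chen and Li (2026). Indeed, their variance operator can be written as $(pq/N)\sum_i(\mathcal E_{i,\cdot}/p-\mathcal E_{\cdot,i}/q)^2$.

## 3. Covariate adjustment via corrective randomization

### 3.1 The design

**Condition 1.** The leverages satisfy $\Pi_{jj}\le h$ for all $j$, where $N^{-1}\le h\le h_0$.

Here $h_0$ is a small constant depending only on $p$. Define
$$u_0=1/h,\qquad u_t=u_{t-1}^{1/2}\log u_{t-1},\qquad \delta_t=hu_t .$$
Let $u_*$ be a large constant depending only on $p$, and let $k^*$ be the last index before $u_t$ first falls below $u_*$. We take $h_0$ small enough that $k^*\ge1$ and $\delta_1\le1/4$. For $1\le t\le k^*$ we have $u_t\le\min(u_{t-1}/2,\,u_{t-1}^{2/3})$. This and the recursion give
$$\delta_t\le h^{1-2^{-t}}\log^2(1/h),\qquad k^*\le C\log\log(1/h),\qquad \delta_{k^*}\le u_*^2h. \tag{1}$$

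Fix an odd function $\psi$ with a bounded continuous second derivative such that $0\le\psi'\le1$, $|\psi|\le\eta/4$, and $\psi(x)=x$ for $|x|\le\eta/8$. Let $\psi_t(x)=\delta_t\psi(x/\delta_t)$, applied coordinatewise.

Choose $1\le k\le k^*$. Draw $A^0$ by independent Bernoulli$(p)$ tosses and set $m^0=p\mathbf 1$. For $t=1,\ldots,k$, do the following.

1. Compute the fitted values $x^t=(1-\delta_t)\Pi(A^{t-1}-m^{t-1})$.
2. Set $b^t=\psi_t(x^t)-c_t(m^{t-1})$. Here $c_t(m)=\mathbb E\,\psi_t\{(1-\delta_t)\Pi(Z-m)\}$, where $Z$ has independent Bernoulli$(m_j)$ coordinates.
3. Select each unit independently with probability $\delta_t$. Toss each selected unit $j$ again, with success probability $p-b^t_j/\delta_t$. The other units keep their assignments.
4. Call the result $A^t$. Its mean given the earlier rounds is $m^t=(1-\delta_t)A^{t-1}+\delta_tp\mathbf 1-b^t$.

The assignment is $A=A^k$. All success probabilities lie in $[\eta/2,1-\eta/2]$.

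The design uses neither the outcomes nor the estimator. The entries of $c_t$ are expectations of weighted sums of independent coins passed through $\psi_t$, and we treat them as known. For $k=1$ and $p=1/2$ they vanish, so a draw requires one least squares fit.

### 3.2 Balance and concentration

**Theorem 1.** *Under Condition 1, the following hold for every $1\le k\le k^*$.*

*(a) Each unit is treated with probability exactly $p$, and*
$$\operatorname{cov}(A)\preceq pq\,Q+C\delta_kI .$$

*(b) For every $f:\{0,1\}^N\to\mathbb R$ and every $r\ge2$,*
$$\|f(A)-\mathbb Ef(A)\|_r\le C^k\sqrt r\,\big\|\,|\nabla f(A)|\,\big\|_r .$$

*(c) If $k=1$, then for every $f$,*
$$\operatorname{sd}\{f(A)\}\le\big\{pq\,\mathbb E|Q\nabla f(A)|^2\big\}^{1/2}+C\delta_1^{1/2}\Big\{\sum_j\|\partial_jf(A)\|_4^2\Big\}^{1/2}.$$

The proof occupies §§S1–S3. With $k=k^*$, the excess covariance in (a) is $O(h)$ and the constant in (b) is at most $\log^C(1/h)$. With $k$ fixed, the constant depends only on $p$ and $k$, and the excess is $h^{1-2^{-k}}$ up to logarithms. Neither $N$ nor $d$ appears.

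Part (b) contains the inequality of Efron and Stein (1981) and the bounded-differences tail bound, up to that constant. Part (c) is the Efron–Stein inequality with its usual constant, but with the covariates projected out of the gradient. It requires no smoothness of $f$.

### 3.3 The efficiency guarantee

Measure the nonlinearity of $f$ by
$$\kappa^2(f)=\sum_j\max_z|\nabla\partial_jf(z)|^2 .$$
Put $\varepsilon=C^kh\log^2(1/h)$, with $C$ sufficiently large. By (1), $\varepsilon$ is at most $h$ times a power of $\log(1/h)$.

**Theorem 2.** *Under Condition 1, every $f$ satisfies*
$$\mathbb E\{f(A)-\mathbb E_{\rm B}f-a^\top(A-p\mathbf 1)\}^2\le N\varepsilon\,\kappa^2(f).$$
*Consequently,*
$$\|f(A)-\mathbb E_{\rm B}f\|_2\le\{\sigma^2(f)+C\delta_k|a|^2\}^{1/2}+(N\varepsilon)^{1/2}\kappa(f).$$

See §S4 for the proof. The bound includes the bias that the design induces in a nonlinear statistic. For a typical estimator, first differences are $O(N^{-1})$ and second differences are $O(N^{-2})$. Then $|a|^2=O(N^{-1})$ and $\kappa^2=O(N^{-2})$, so the mean squared error is at most $\sigma^2(f)+o(N^{-1})$ whenever $h\to0$.

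For pairwise comparisons, the bias has no logarithmic loss, and $w$ may be unbounded or degenerate.

**Corollary 1.** *Let Condition 1 hold, let $k=k^*$, and let $M_2$ be the average of $W_{ij}^2$ over $i\ne j$. For every comparison function and every finite population,*
$$N^{1/2}|\mathbb E\widetilde\lambda-\lambda|\le C(hM_2)^{1/2},$$
$$N^{1/2}\operatorname{sd}(\widetilde\lambda)\le(V^*+ChM_2)^{1/2}+(M_2/N)^{1/2}\log^C(1/h).$$

The next result shows that the error terms have the right order and that the leverage condition can be dropped.

**Proposition 1.** *(a) For any design with treatment probabilities $p$, some $v\in\{-1,1\}^N$ satisfies $\operatorname{var}(v^\top A)\ge pq|Qv|^2+pq\,d$.*

*(b) If such a design has $\operatorname{cov}(A)\preceq pqQ+\delta I$, then $\delta\ge pq\,d/N$. If also $\delta<pq$, the statistic $f(z)=|\Pi(z-p\mathbf 1)|^2$ has $|\mathbb Ef-\mathbb E_{\rm B}f|\ge(pq-\delta)d^{1/2}\kappa(f)/2$.*

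*(c) For every $\Pi$ of rank $d\ge1$, there is an orthogonal projection $\Pi'$ with leverages at most $(d/N)^{1/4}$ such that, for all $v$,*
$$|(I-\Pi')v|^2\le|Qv|^2+3(d/N)^{1/4}N\max_jv_j^2 .$$

Corollary 1 and Proposition 1 are proved in §S5. When $h$ is of order $d/N$, part (b) shows that Theorem 1(a) with $k=k^*$ is optimal up to a constant. It also shows that the remainder in Theorem 2 is optimal up to powers of $\log(1/h)$.

By (c), running the design with $\Pi'$ attains the benchmark for arbitrary covariates with $d=o(N)$, for all estimators with differences of the orders above. By (a), no design with treatment probabilities $p$ does so unless $d=o(N)$. The columns of $X$ may include any $o(N)$ prespecified nonlinear functions of the covariates.

### 3.4 Why two natural routes fail

*Controlling the covariance is not enough.* Let $p=1/2$, let $s_1,\ldots,s_N$ be the rows of a Hadamard matrix, and choose $2A-\mathbf 1$ uniformly from $\{\pm s_i\}$. The assignments are pairwise independent.

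Take $W=N^{-1/2}\sum_i\epsilon_is_is_i^\top$, with half of the signs $\epsilon_i$ positive. This matrix has zero diagonal and $M_2=N/(N-1)$. Since $s_i^\top Ws_i=\epsilon_iN^{3/2}$, the variance of $\widetilde\lambda$ is $N/(N-1)^2$. Under coin tossing it is $2/(N-1)^2$.

*Penalizing imbalance is not enough.* Take $p=1/2$ and $B$ blocks of odd size $n=1/h$, and let $\Pi$ project onto the block contrasts. Let $S_i$ be the sum of $2A_j-1$ over block $i$, and let $\overline S$ be the mean of these sums. For fixed $\beta>0$, consider the Ising law proportional to
$$\exp\{-4\beta|\Pi A|^2/h\}=\exp\Big\{-\beta\sum_i(S_i-\overline S)^2\Big\}.$$
Given $A$, draw $y\sim\mathcal N\{\overline S,1/(2\beta B)\}$. The marginal density of $y$ is proportional to $\Theta(y)^B$, where $\Theta(y)=\mathbb E_{\rm B}\exp\{-\beta(S_1-y)^2\}$.

As $n\to\infty$, $n^{1/2}\Theta(y)$ converges to a multiple of $\sum_{j\text{ odd}}e^{-\beta(j-y)^2}$. By Poisson summation, this limit is larger at $y=1$ than at $y=0$. So for a fixed large $n$, the variable $y$ stays away from zero as $B\to\infty$. By symmetry, $\operatorname{var}(\overline S)$ stays bounded below, while $|\nabla\overline S|^2=4n/B\to0$. Thus Theorem 1(b) fails for this law with any constant independent of $N$.

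## 4. Variance estimation and statistical inference

### 4.1 A jackknife variance estimator

Let $T$ be an estimator that can also be computed with one unit deleted. For $\nu\in\{0,1\}$ and $z\in\{0,1\}^N$, let $T_j^\nu(z)$ be its value with unit $j$ in arm $\nu$, minus its value with unit $j$ deleted.

**Condition 2.** For a constant $M$, we have $|T_j^\nu|\le M/N$ and $|\partial_lT_j^\nu|\le M/N^2$ for all $j$, $l$, $\nu$ and $z$.

Put $\mu_j^\nu=\mathbb E_{\rm B}T_j^\nu$, so that $a=\mu^1-\mu^0$. The jackknife differences $J_j=T_j^{A_j}(A)$ are observed. With $\circ$ denoting the coordinatewise product, define
$$\widehat V=|J|^2-p^{-1}|\Pi(A\circ J)|^2-q^{-1}|\Pi\{(\mathbf 1-A)\circ J\}|^2 .$$

**Theorem 3.** *Let $N\to\infty$ and $h\to0$ under Conditions 1 and 2, with $p$ and $M$ fixed and any $1\le k\le k^*$. Then*
$$\widehat V=\sigma^2(T)+|Q(p\mu^1+q\mu^0)|^2+o_{\mathbb P}(N^{-1}).$$
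*If $\liminf N\sigma^2(T)>0$, then $\{T(A)-\mathbb E_{\rm B}T\}/\sigma(T)$ converges in distribution to $\mathcal N(0,1)$. The interval $T(A)\pm z_{1-\alpha/2}\max(\widehat V,0)^{1/2}$ then covers $\mathbb E_{\rm B}T$ with asymptotic probability at least $1-\alpha$.*

The proof is in §S6. The excess term involves both potential scores of each unit, as in Neyman's variance bound.

### 4.2 Inference on win statistics

**Corollary 2.** *Let $w$ be uniformly bounded, let $X$ contain an intercept, and let Condition 1 hold with $h\to0$. If $\liminf V^*>0$, then $(N/V^*)^{1/2}(\widehat\lambda-\lambda)$ is asymptotically standard normal, and the jackknife interval for $\lambda$ is asymptotically conservative.*

The quantity estimated by $N\widehat V$ is the conservative target $V_\gamma$ of Chen and Li (2026). Thus their precision and interval length are attained with a growing number of covariates and an unadjusted point estimator.

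Condition 2 is preserved when a function with bounded first and second derivatives is applied to finitely many statistics that satisfy it. Theorem 3 therefore covers the net benefit. It also covers the log win ratio when the win and loss probabilities are bounded away from zero.

**Remark 1.** Theorems 1–3 do not require outcomes to be uncensored. With potential censoring times held fixed, a censoring-weighted win statistic is one more function of $A$, and Theorem 3 applies whenever it satisfies Condition 2. The theorem concerns $\mathbb E_{\rm B}T$. Whether this equals the uncensored estimand is an identification question that we do not address.

## 5. Discussion

The optimal regression coefficient changes with the comparison rule, but the design that removes the need for it does not. A single draw serves all endpoints and all smooth summaries, including those specified after randomization without reference to the data.

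The results have limits. They concern a new design, so they do not apply to trials that have already been randomized. The covariates must be known in advance, and the arm sizes are random. The constants are not optimized, and we make no claim about performance in small trials. Finally, we do not know whether the factor $\log^C(1/h)$ in Theorem 1(b) can be removed while keeping the optimal balance $O(h)$.

## Supplementary material

### S1. Three lemmas

Let $\mathcal F_t$ be generated by rounds $0,\ldots,t$, with $\mathcal F_{-1}$ trivial. Write
$$\xi^t=A^t-m^t,\qquad \vartheta_t=1-\delta_t,\qquad \phi_t(x)=x-\psi_t(x),$$
and let $e_l$ be the $l$th basis vector. Given $\mathcal F_{t-1}$, the coordinates of $A^t$ are independent, with variances in $[\eta\delta_t/4,\delta_t]$. We use repeatedly that
$$\sum_{t=0}^k u_t^{-1}\le 2/u_*,\qquad \sum_{t=1}^k\delta_t\le2\delta_1\le 1/2 .$$
The constants in §§S1–S3 do not depend on $u_*$ once it is large. We choose $u_*$ last.

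For a function $G$ on the cube, $\widehat G$ denotes its multilinear extension. Thus $\widehat G(m)=\mathbb EG(Z)$ when $Z$ has independent Bernoulli$(m_j)$ coordinates. Put $v_j=m_j(1-m_j)$. Expanding in the orthogonal products of the variables $Z_j-m_j$ gives
$$\mathbb EG(Z)^2=\sum_{S\subseteq\{1,\ldots,N\}}\{\partial_S\widehat G(m)\}^2\prod_{j\in S}v_j. \tag{S1}$$
This implies the Efron–Stein inequality $\operatorname{var}G(Z)\le\sum_jv_j\mathbb E\{\partial_jG(Z)\}^2$.

**Lemma S1.** *Let the columns $\Delta_l$ of a matrix $\Delta$ satisfy $\sum_j\Delta_{lj}^2/v_j\le\chi$. Then*
$$\sum_l\{\widehat G(m+\Delta_l)-\widehat G(m)-\Delta_l^\top\nabla\widehat G(m)\}^2\le(e^\chi-1)\|\Delta\|^2\,\mathbb E|\nabla G(Z)|^2 .$$
*In particular, if $\chi\le1$,*
$$\sum_l\{\widehat G(m+\Delta_l)-\widehat G(m)\}^2\le C\|\Delta\|^2\,\mathbb E|\nabla G(Z)|^2 .$$

*Proof.* For an ordered $i$-tuple $K$ of indices, let $\Delta_{lK}$ and $v_K$ be the corresponding products. Let $H_{jK}=\partial_j\partial_K\widehat G(m)$, which vanishes if an index repeats. The Taylor term of order $i+1$ is
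$$\frac1{(i+1)!}\sum_K\Delta_{lK}\sum_jH_{jK}\Delta_{lj}.$$
Apply the Cauchy–Schwarz inequality in $K$, with weights $v_K$, and then sum over $l$. The sum of the squares of these terms is at most
$$\frac{\chi^i\|\Delta\|^2}{\{(i+1)!\}^2}\sum_j\sum_Kv_KH_{jK}^2\le\frac{\chi^i\|\Delta\|^2}{(i+1)^2\,i!}\,\mathbb E|\nabla G(Z)|^2,$$
by (S1) applied to each $\partial_jG$. The first claim follows from the triangle inequality, because
$$\sum_{i\ge1}\frac{\chi^{i/2}}{(i+1)\sqrt{i!}}\le(e^\chi-1)^{1/2}.$$
For the second claim, use $\nabla\widehat G(m)=\mathbb E\nabla G(Z)$. ∎

**Lemma S2.** *Let the columns $y_l$ of $Y$ lie in the range of $\Pi$, with $|y_l|\le7h^{1/2}$. Fix $x$, and let $D=\operatorname{diag}\{\psi_t'(x_j)\}$. The matrix with columns $\psi_t(x+y_l)-\psi_t(x)$ equals $DY+R$, where $\|R\|\le C\|Y\|/u_t$. Moreover, for every vector $\zeta$,*
$$\sum_l[\zeta^\top\{\phi_t(x+y_l)-\phi_t(x)\}]^2\le C\|Y\|^2\sum_j\zeta_j^2\,1(|x_j|>\eta\delta_t/16).$$

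*Proof.* Since $Y=\Pi Y$, each row of $Y$ has norm at most $h^{1/2}\|Y\|$, and each entry has absolute value at most $7h$. Taylor's theorem gives $|R_{jl}|\le CY_{jl}^2/\delta_t$. So the absolute row sums of $R$ are at most $C\|Y\|^2/u_t$, and the absolute column sums are at most $C/u_t$. The Schur test gives the bound on $\|R\|$.

The matrix of increments of $\phi_t$ is $(I-D)Y-R$, which has norm at most $C\|Y\|$. Its $j$th row vanishes when $|x_j|\le\eta\delta_t/16$, because $7h\le\eta\delta_t/16$. ∎

**Lemma S3.** *For $0\le t<k$ and every $j$,*
$$\mathbb P(|x_j^{t+1}|>\eta\delta_{t+1}/16\mid\mathcal F_{t-1})\le u_t^{-4}.$$
*Hence the function $G_\zeta(z)=\zeta^\top\phi_{t+1}\{\vartheta_{t+1}\Pi(z-m^t)\}$ satisfies*
$$\mathbb E\{|\nabla G_\zeta(A^t)|^2\mid\mathcal F_{t-1}\}\le Cu_t^{-4}|\zeta|^2 .$$

*Proof.* Conditionally, $x_j^{t+1}$ is a sum of independent centered terms bounded by $h$, with total variance at most $h\delta_t$. Bernstein's inequality bounds the probability by
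$$2\exp\{-c\delta_{t+1}^2/(h\delta_t)\}=2\exp(-c\log^2u_t)\le u_t^{-4}.$$
For the second claim, apply Lemma S2 with $y_l=(1-2A_l^t)\vartheta_{t+1}\Pi e_l$. ∎

### S2. Proof of Theorem 1(a)

Since $x^{t+1}$ is centered given $\mathcal F_{t-1}$,
$$\rho^{t+1}:=x^{t+1}-b^{t+1}=\phi_{t+1}(x^{t+1})-\mathbb E\{\phi_{t+1}(x^{t+1})\mid\mathcal F_{t-1}\}.$$
Lemma S3 and the Efron–Stein inequality give $\|\operatorname{cov}(\rho^{t+1})\|\le C\delta_tu_t^{-4}$.

By the definition of the design,
$$m^{t+1}-p\mathbf 1=\vartheta_{t+1}(m^t-p\mathbf 1+Q\xi^t)+\rho^{t+1}.$$
Writing $\theta_t=\prod_{i=t+1}^k\vartheta_i$, we obtain
$$A-p\mathbf 1=\sum_{t=0}^{k-1}(\theta_tQ\xi^t+\theta_{t+1}\rho^{t+1})+\xi^k. \tag{S2}$$
The terms are martingale differences. In particular, $\mathbb EA=p\mathbf 1$.

Let $V_t=\operatorname{cov}(\xi^t)$, a diagonal matrix with entries at most $\delta_t$. The covariance of the $t$th summand differs from $\theta_t^2QV_tQ$ by at most $C\delta_tu_t^{-2}=Ch/u_t$ in norm. Hence
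$$\operatorname{cov}(A)=Q\Omega Q+V_k+R,\qquad \Omega=\sum_{t<k}\theta_t^2V_t,\qquad\|R\|\le Ch .$$
The diagonal entries of the left side equal $pq$, and $(Q\Omega Q)_{jj}\ge(1-h)^2\Omega_{jj}$. Therefore $\Omega\preceq(pq+Ch)I$. The claim follows because $V_k\preceq\delta_kI$ and $h\le\delta_k$. ∎

### S3. Proof of Theorem 1(b) and (c)

The pair $(A^t,m^t)$ is a Markov chain. Let $G_t(z,m)$ be the expectation of $f(A^k)$ when the chain is restarted from $(z,m)$ at round $t$. Let $g_t$ be the gradient of $G_t$ in $z$, evaluated at $(A^t,m^t)$. We shall prove that
$$|g_s|^2\le C^{k-s}\,\mathbb E\{|\nabla f(A)|^2\mid\mathcal F_s\}. \tag{S3}$$
This is immediate for $s=k$. Fix $s<k$.

**Step 1: twin paths.** For each unit $l$, put $\sigma_l=1-2A_l^s$ and start a twin path at $(A^s+\sigma_le_l,\,m^s)$. The twin uses the same selected units and the same toss outcomes as the original path, but computes its own $\tilde x^t$, $\tilde b^t$ and $\tilde m^t$.

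Let $I_l^t$ indicate that $l$ was not selected in rounds $s+1,\ldots,t$. Then $\tilde A^t=A^t+\sigma_lI_l^te_l$. Put $\Delta_l^t=b^t-\tilde b^t$ for $t>s$, and $\Delta_l^s=0$. We have
$$y_l^{t+1}:=\tilde x^{t+1}-x^{t+1}=\vartheta_{t+1}\Pi(\sigma_l\gamma_l^te_l-\Delta_l^t), \tag{S4}$$
where $\gamma_l^s=1$ and $\gamma_l^t=I_l^t-\vartheta_tI_l^{t-1}$ for $t>s$. For $t>s$, the coefficient $\gamma_l^t$ equals $\delta_t$ before $l$ is first selected, $-\vartheta_t$ in that round, and zero afterwards. Thus $|\gamma_l^t|\le1$ and $\sum_t|\gamma_l^t|\le5/2$.

Let $L_l^t$ be the likelihood ratio of the tosses in round $t$ under the twin's success probabilities, relative to the original ones. Its mean given $\mathcal F_{t-1}$ is one. Independence across units gives
$$\mathbb E\{(L_l^t)^2\mid\mathcal F_{t-1}\}\le\exp(C|\Delta_l^t|^2/\delta_t), \tag{S5}$$
and, for any $\mathcal F_{t-1}$-measurable function $G$ on the cube,
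$$\mathbb E\{L_l^tG(A^t)\mid\mathcal F_{t-1}\}=\widehat G(m^t+\Delta_l^t). \tag{S6}$$
After weighting by $\Lambda_l^t=\prod_{i=s+1}^tL_l^i$, the twin has the law of the restarted chain up to round $t$.

**Step 2: the perturbations stay small.** Let $\Delta^t$ be the matrix with columns $\Delta_l^t$. We show by induction that, on every path,
$$|\Delta_l^t|\le6h^{1/2},\qquad\|\Delta^t\|\le2(t-s). \tag{S7}$$
Suppose this holds up to round $t<k$. By (S4), the matrix $Y$ with columns $y_l^{t+1}$ satisfies
$$\|Y\|\le1+\|\Delta^t\|,\qquad |y_l^{t+1}|\le|\gamma_l^t|h^{1/2}+|\Delta_l^t|\le7h^{1/2}.$$
Also,
$$\Delta_l^{t+1}=-\{\psi_{t+1}(x^{t+1}+y_l^{t+1})-\psi_{t+1}(x^{t+1})\}+n_l,$$
where $n_l=c_{t+1}(\tilde m^t)-c_{t+1}(m^t)$.

If $t=s$, then $n_l=0$. If $t>s$, note that $c_{t+1}(m)=-\mathbb E\phi_{t+1}\{\vartheta_{t+1}\Pi(Z-m)\}$. By (S6), for any $\zeta$,
$$-\zeta^\top n_l=\mathbb E\big[L_l^t\,\zeta^\top\{\phi_{t+1}(\tilde x^{t+1})-\phi_{t+1}(x^{t+1})\}\mid\mathcal F_{t-1}\big]+\big\{\widehat G_\zeta(m^t+\Delta_l^t)-\widehat G_\zeta(m^t)\big\}.$$
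Bound the first term by the Cauchy–Schwarz inequality, (S5), and Lemmas S2 and S3. Bound the second by Lemmas S1 and S3, with $\chi=C/u_t\le1$. This gives
$$\sum_l(\zeta^\top n_l)^2\le Cu_t^{-4}(1+\|\Delta^t\|)^2|\zeta|^2 .$$
The same argument applied to the single column $l$ gives $|n_l|\le Cu_t^{-2}(h^{1/2}+|\Delta_l^t|)$.

Since $\psi_{t+1}$ is 1-Lipschitz, these bounds and Lemma S2 yield
$$|\Delta_l^{t+1}|\le(1+Cu_t^{-2})|\Delta_l^t|+(|\gamma_l^t|+Cu_t^{-2})h^{1/2},$$
$$\|\Delta^{t+1}\|\le(1+C/u_{t+1})(1+\|\Delta^t\|).$$
For large $u_*$, the product over all rounds of either multiplicative factor is at most $2$, and $\sum_tCu_t^{-2}\le1/2$. Iterating from round $s$ proves (S7) at round $t+1$.

By (S5) and (S7), we also have $\mathbb E\{(\Lambda_l^t)^2\mid\mathcal F_s\}\le2$.

**Step 3: the gradient recursion.** By Step 1,
$$\sigma_lg_{s,l}=\mathbb E\{\Lambda_l^kf(\tilde A^k)-f(A^k)\mid\mathcal F_s\}.$$
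Substitute $f(\tilde A^k)=f(A^k)+\sigma_lI_l^k\partial_lf(A^k)$ and $\Lambda_l^k-1=\sum_{t>s}\Lambda_l^{t-1}(L_l^t-1)$. In the $t$th term, condition on $\mathcal F_t$ and then use (S6). We obtain
$$\begin{aligned}\sigma_lg_{s,l}={}&\sigma_l\,\mathbb E\{\Lambda_l^kI_l^k\partial_lf(A)\mid\mathcal F_s\}\\&+\sum_{t=s+1}^k\mathbb E\big[\Lambda_l^{t-1}\{\widehat G_t(m^t+\Delta_l^t,m^t)-\widehat G_t(m^t,m^t)\}\mid\mathcal F_s\big],\end{aligned} \tag{S8}$$
where the multilinear extension is in the first argument.

The function $G_t(\cdot,m^t)$ and the base point $m^t$ are the same for all $l$. We may therefore remove the weights $\Lambda_l$ by the Cauchy–Schwarz inequality and apply Lemma S1 to the sum over $l$. With (S7), this gives
$$|g_s|\le C\sum_{t=s+1}^k(t-s)\,\{\mathbb E(|g_t|^2\mid\mathcal F_s)\}^{1/2}.$$
Choose $B$ so large that $C\sum_{i\ge1}iB^{-i}\le1$. Backward induction on $s$ proves (S3), with constant $B^{2(k-s)}$.

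**Step 4: proof of (b).** We use Theorem 2 of Boucheron et al. (2005). For a function of independent binary variables and $r\ge2$, it gives
$$\|G-\mathbb EG\|_r\le C\sqrt r\,\big\|\,|\nabla G|\,\big\|_r .$$
Write $f(A)-\mathbb Ef(A)$ as the sum over $t=0,\ldots,k$ of the martingale differences
$$G_t(A^t,m^t)-\mathbb E\{G_t(A^t,m^t)\mid\mathcal F_{t-1}\}.$$
Apply the cited inequality conditionally to each difference. Then (S3), Jensen's inequality and the triangle inequality prove (b).

We shall need one variant. Suppose the last round selects units with probability $\omega\delta_k$, where $0<\omega\le1$, and keeps the same success probabilities. The mean shift in (S6) and the lower bound on the variances are then both multiplied by $\omega$. So (S5) and the bound on $\chi$ only improve, and Step 2 is unchanged. Hence (b) holds for this *thinned* design with the same constant.

**Step 5: proof of (c).** Let $k=1$, and put
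$$\bar g=\mathbb E\{\nabla f(A)\mid\mathcal F_0\},\qquad D=\operatorname{diag}\{\psi_1'(x^1_j)\}.$$
Consider (S8) with $s=0$. The expectation in its first term equals $\vartheta_1\mathbb E\{L_l^1\partial_lf(A)\mid\mathcal F_0\}$. By (S5), this differs from $\vartheta_1\bar g_l$ by at most $Cu_1^{-1/2}[\mathbb E\{(\partial_lf)^2\mid\mathcal F_0\}]^{1/2}$.

By Lemma S2, the matrix with columns $\sigma_l\Delta_l^1$ is within $C/u_1$ of $-\vartheta_1D\Pi$ in norm. The first claim of Lemma S1 therefore gives
$$g_0=\vartheta_1\{Q\bar g+\Pi(I-D)\bar g\}+R,\qquad |R|^2\le Cu_1^{-1}\,\mathbb E(|\nabla f|^2\mid\mathcal F_0).$$
By Lemma S3 and the Cauchy–Schwarz inequality,
$$\mathbb E|(I-D)\bar g|^2\le h^2\sum_j\|\partial_jf\|_4^2 .$$
The Efron–Stein inequality in each of the two rounds gives
$$\operatorname{var}f(A)\le pq\,\mathbb E|g_0|^2+\delta_1\mathbb E|\nabla f|^2 .$$
Since $u_1^{-1}\le\delta_1$ and $\mathbb E|Q\bar g|^2\le\mathbb E|Q\nabla f|^2$, part (c) follows. ∎

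### S4. Proof of Theorem 2

Put $\kappa_j=\max_z|\nabla\partial_jf(z)|$ and $d^t=m^t-A^{t-1}$. Then $\mathbb Ed^t=0$ and $|d_j^t|\le\delta_t$. For any $G$,
$$\mathbb EG(A^t)-\mathbb EG(A^{t-1})=\int_0^1\mathbb E\{(d^t)^\top\nabla\widehat G(A^{t-1}+\omega d^t)\}\,d\omega. \tag{S9}$$
The gradient of $\widehat G$ is an average of gradients at vertices. Summing over $t$ therefore gives
$$|\mathbb EG(A)-\mathbb E_{\rm B}G|\le2\delta_1N^{1/2}\max_z|\nabla G(z)|. \tag{S10}$$
Applied to each $\partial_jf$, this shows that $a'=\mathbb E\nabla f(A)$ satisfies $|a'-a|\le2\delta_1N^{1/2}\kappa$.

Next take $G=f$ in (S9). The variable $\partial_j\widehat f(A^{t-1}+\omega d^t)$ is the conditional mean of $\partial_jf$ under the thinned design with $t$ rounds. By Step 4, its variance is at most $C^k\kappa_j^2$. Since $d_j^t$ is centered,
$$|\mathbb Ef(A)-\mathbb E_{\rm B}f|\le\sum_t\delta_t\sum_jC^{k/2}\kappa_j\le2C^{k/2}\delta_1N^{1/2}\kappa .$$

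Finally, two applications of Theorem 1(b) give
$$\operatorname{var}\{f(A)-a'^\top A\}\le C^k\sum_j\operatorname{var}\{\partial_jf(A)\}\le C^{2k}\kappa^2. \tag{S11}$$
Combine these three bounds, using $\|\operatorname{cov}(A)\|\le C$, $\delta_1^2=h\log^2(1/h)$ and $Nh\ge1$. This proves the first claim. The second follows from Theorem 1(a). ∎

### S5. Proofs of Corollary 1 and Proposition 1

*Corollary 1.* The gradient of $\widetilde\lambda$ is affine, so $a'=a$. Direct calculation gives $|a|^2\le CM_2/N$ and $\kappa^2\le CM_2/N^2$. The bound on the standard deviation follows from Theorem 1(a), (S11) and (1).

For the bias, let $E=\operatorname{cov}(A)-pqI$. This matrix has zero trace, and its eigenvalues lie in $[-pq,Ch]$. Summing $(x+pq)(Ch-x)\ge0$ over the eigenvalues $x$ gives $\operatorname{tr}(E^2)\le CNh$. Now apply the Cauchy–Schwarz inequality to
$$\mathbb E\widetilde\lambda-\lambda=-\frac{\sum_{i\ne j}W_{ij}E_{ij}}{N(N-1)pq}. \qquad ∎$$

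*Proposition 1.* Averaged over $v\in\{-1,1\}^N$, the quantities $\operatorname{var}(v^\top A)$ and $|Qv|^2$ equal $Npq$ and $N-d$. This proves (a) and the first claim of (b). The statistic in (b) has $\mathbb E_{\rm B}f=pqd$, $\mathbb Ef\le\delta d$ and $\kappa^2\le4\operatorname{tr}(\Pi^2)=4d$, which gives the second claim.

For (c), put $\tau=(d/N)^{1/4}$ and $H=\{j:\Pi_{jj}>\tau^2\}$. Then $|H|\le N\tau^2$. Let $S$ be $\Pi$ with the rows and columns in $H$ set to zero. Let $\Pi'$ be the spectral projection of $S$ for eigenvalues at least $\tau$.

Since $\Pi'\preceq S/\tau$, its leverages are at most $\tau$. Since $S\preceq\Pi'+\tau I$,
$$|\Pi'v|^2\ge v^\top Sv-\tau|v|^2\ge|\Pi v|^2-2|v||v_H|-\tau|v|^2\ge|\Pi v|^2-3\tau N\max_jv_j^2,$$
where $v_H$ is the restriction of $v$ to $H$. ∎

### S6. Proofs of Theorem 3 and Corollary 2

*Normality.* Condition 2 gives $\max_j|a_j|\le2M/N$ and $\kappa^2\le4M^2/N^2$. By (S2), the covariance of $A-p\mathbf 1-Q\xi^0$ has norm at most $C\delta_1$. Theorem 2 therefore yields
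$$T(A)-\mathbb E_{\rm B}T=(Qa)^\top\xi^0+o_{\mathbb P}(N^{-1/2}).$$
The leading term is a sum of independent variables with variance $\sigma^2(T)$. Its coefficients are bounded by $\max_j|a_j|+h^{1/2}|a|=o(N^{-1/2})$, so Lindeberg's theorem applies.

*Variance estimation.* Theorem 1(b) and (S10) give, uniformly in $j$ and $\nu$,
$$\mathbb E\{T_j^\nu(A)-\mu_j^\nu\}^2\le C^kM^2/N^3+4\delta_1^2M^2/N^2=o(N^{-2}).$$
Since $|J|=O(N^{-1/2})$, replacing $J_j$ by $\mu_j^{A_j}$ changes $\widehat V$ by $o_{\mathbb P}(N^{-1})$.

The sum $\sum_jA_j(\mu_j^1)^2$ has mean $p|\mu^1|^2$ and variance $O(N^{-3})$. Moreover,
$$\mathbb E|\Pi(A\circ\mu^1)-p\Pi\mu^1|^2\le\|\operatorname{cov}(A)\|\sum_j\Pi_{jj}(\mu_j^1)^2=O(h/N).$$
The control arm is treated in the same way. Thus
$$\widehat V=p|Q\mu^1|^2+q|Q\mu^0|^2+o_{\mathbb P}(N^{-1}).$$
The identity $p|x|^2+q|y|^2=pq|x-y|^2+|px+qy|^2$ gives the stated expansion. Coverage follows from this expansion and normality. ∎

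*Corollary 2.* Let $T=\widehat\lambda\,\varphi(N_1/N)$, where $\varphi$ is smooth, equals one near $p$, and vanishes near $0$ and $1$. On the support of $\varphi$, both arm sizes are of order $N$. The numerator of $\widehat\lambda$ has first differences $O(N)$ and second differences $O(1)$, so $T$ satisfies Condition 2. By Theorem 1(a), $T$ and its jackknife differences agree with those of $\widehat\lambda$ with probability tending to one.

Under coin tossing, $\widehat\lambda$ is unbiased given $N_1$ when both arms are nonempty. Hence $\mathbb E_{\rm B}T-\lambda$ is exponentially small.

Away from the cutoff, $T_j^1=(\widehat W_{j\cdot}-\widehat\lambda_{-j})/(n_1+1)$. Here $n_1$ counts the other treated units, $\widehat W_{j\cdot}$ averages $W_{jl}$ over the other controls $l$, and $\widehat\lambda_{-j}$ omits unit $j$. Conditioning on $n_1$, and arguing symmetrically for the other arm, gives
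$$\mu_j^1=\frac{\overline W_{j\cdot}-\lambda}{Np}+O(N^{-2}),\qquad\mu_j^0=\frac{\overline W_{\cdot j}-\lambda}{Nq}+O(N^{-2}).$$
Since $Q\mathbf 1=0$, we have $N\sigma^2(T)=V^*+O(N^{-1})$, and Theorem 3 applies. ∎
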